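\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,titlesec}
\usepackage[all]{xy}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]

\newcommand{\dfl}{\Rightarrow}
\newcommand{\tfl}{\Rrightarrow}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\Zb}{\mathbb{Z}}

\begin{document}

\begin{center}
\textbf{\LARGE A small convergent polygraph\\[1mm] without finite derivation type}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\hrule\medskip
\noindent\emph{\textbf{Abstract --} Guiraud and Malbos proved that, for every
$n\geq 2$, some $n$-category has a finite convergent presentation but does not
have finite derivation type. We give a short proof of this theorem. It uses a
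polygraph with two rules, whose $n$-cells can be listed in one line. A counting
argument then shows that every homotopy basis of every presentation of the
same $n$-category is infinite. Neither critical branchings nor invariance
under Tietze equivalence are needed.}
\medskip\hrule

\section*{Introduction}

\subsubsection*{Rewriting and homotopy}

An $(n+1)$-polygraph presents an $n$-category by generating cells and by
oriented relations, called \emph{rules}, between
$n$-cells~\cite{Street,Burroni}. It is \emph{convergent} when rewriting an
$n$-cell always stops, with a result that does not depend on the choices made.
One equality may have many proofs from the rules. A \emph{homotopy basis} is a
family of relations between such proofs that suffices to identify any two
proofs of the same equality. An $n$-category has \emph{finite derivation type}
when one of its finite presentations has a finite homotopy basis.

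Squier showed that a monoid with a finite convergent presentation has finite
derivation type~\cite{Squier}. The main theorem of Guiraud and
Malbos~\cite[Theorem~4.3.9]{GM} says that this implication fails for
$n$-categories, for every $n\geq 2$. We reprove it as Theorem~\ref{Main}.

\subsubsection*{The polygraph of pearls}

Lafont observed that a finite $3$-polygraph may have infinitely many critical
branchings~\cite{Lafont}; see~\cite{Mimram,FM} for frameworks that restore
finiteness. The example of~\cite[5.5]{GM} exploits this phenomenon. Its
$2$-cells are planar curves that carry pearls. Two rules straighten the curves
and two others slide a pearl across a cap or a cup.

The proof given there, which is the only one we know of, has the following
stages. Termination comes from derivations into suitable modules. The normal
forms, which contain arbitrarily nested circles, are described by a long case
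analysis. A classification of the critical branchings of $3$-polygraphs then
yields confluence and an infinite homotopy basis. Two more derivations show
that no finite part of this basis is a basis, and an extraction result
excludes all other finite bases. Finally, the example is suspended, and
invariance under Tietze equivalence takes care of the other presentations.

The closest earlier example to ours is the variant sketched
in~\cite[5.5.8]{GM}. It has two $0$-cells and keeps only the two sliding rules.
For its proof, the reader is referred to the same sequence of arguments.

\subsubsection*{A polygraph with two wires}

We modify that variant in two ways. We choose the $0$-cells and $1$-cells so
that circles can be neither nested nor juxtaposed, and we let the rules erase
a pearl instead of moving it. For $n=2$, the generators are
$$
\vcenter{\xymatrix@C=4em{
p \ar@/^7ex/[rr]^{z}_{}="1" \ar@/_7ex/[rr]_{z'}^{}="2" \ar[r]^{x}
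& q \ar[r]^{y} & r
\ar@2 "1";"1,2" ^{u}
\ar@2 "1,2";"2" ^{v}
}}
\qquad\qquad a:x\dfl x,\qquad b:y\dfl y,
$$
and the rules, with identities omitted, are
$$
ua \:\tfl\: u \qquad\text{and}\qquad av \:\tfl\: v.
$$
The cells $a$ and $b$ commute by the exchange relation. Thus rewriting just
erases every $a$ when $u$ or $v$ is present, and it is convergent.

The equality $uab^kv=ub^kv$ has two proofs, since $a$ can be erased by $u$ or
by $v$. We tell them apart by counting the copies of $a$ erased by $u$. This
count can only separate two proofs when both $u$ and $v$ are present, and such
a cell cannot be composed with anything but identities. Hence each value of
$k$ requires its own element in a homotopy basis. The count can be defined
directly on any presentation, so that we never have to compare two of them.

\subsubsection*{Related ideas}

The circle with $k$ pearls, the counting of rules by a derivation and the
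suspension to higher dimensions all come from~\cite[5.5.4, 5.5.5, 4.3.8]{GM}.
Infinite families of words of the shape $ub^kv$ already drive the examples of
monoids in~\cite{Squier,LP}. It is also well known, in rewriting on traces,
that commuting letters can come between two overlapping
rules~\cite{NO,Diekert}. What we add is the smaller example and the direct
argument of Section~\ref{Bases}. We prove nothing about the polygraph of
pearls itself.

\setcounter{tocdepth}{1}
\tableofcontents

\bigskip
\noindent We assume the definitions of strict $n$-categories and of their free
constructions, for which~\cite{Book} is a reference. No other result from the
literature is used.

\section{Polygraphs and finite derivation type}

This section recalls the definitions, which are those of~\cite{GM}.

\subsection{Presentations of $n$-categories}

\subsubsection{Vocabulary and notations}

We write $s(f)$ and $t(f)$ for the source and target of a cell $f$, and
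$f\star_l g$ for a composite along an $l$-cell, in diagrammatic order. The
cells $f$ and $g$ are the \emph{factors} of this composite. An \emph{$l$-unit}
is an iterated identity of an $l$-cell; it is neutral for $\star_l$. Inside
composites, we write $f$ for the identity $1_f$.

A \emph{sphere} of an $m$-category is a pair of parallel $m$-cells. A
\emph{congruence} is a set of spheres that is an equivalence relation on
$m$-cells, compatible with all the compositions.

\subsubsection{Polygraphs}

An $(n+1)$-polygraph $\Xi$ consists of generating cells of dimensions $0$ to
$n$, which freely generate an $n$-category $\Xi_n^*$, and of a family
$\Xi_{n+1}$ of spheres of $\Xi_n^*$, the \emph{rules}. It is \emph{finite} if
it has finitely many generating cells and rules. It is a \emph{presentation}
of any $n$-category isomorphic to the quotient $\cl{\Xi}$ of $\Xi_n^*$ by the
congruence that the rules generate. This quotient leaves the cells of
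dimension less than $n$ unchanged.

\subsubsection{Convergence}

A \emph{rewriting step} replaces one occurrence of $s(\rho)$ by $t(\rho)$, for
a rule $\rho$, in some expression of an $n$-cell as a composite. The polygraph
is \emph{convergent} if there is no infinite sequence of steps and if any two
sequences from the same cell can be continued to a common cell. In that case,
each $n$-cell of $\cl{\Xi}$ is represented by exactly one \emph{normal form},
that is, one cell to which no step applies.

\subsection{Homotopy bases and derivations}

\subsubsection{Track categories}

Let $\Gamma$ be a family of spheres of an $m$-category $\Dr$. The
$(m+1)$-category $\Dr(\Gamma)$ is obtained by freely adjoining an invertible
cell from $f$ to $g$ for each $(f,g)$ in $\Gamma$. Its $(m+1)$-cells are
composites of these cells, of their inverses and of identities. Their
boundaries therefore form the congruence generated by $\Gamma$.

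For an $(n+1)$-polygraph $\Xi$, we put $\Xi^\top=\Xi_n^*(\Xi_{n+1})$. Thus two
$n$-cells have the same image in $\cl{\Xi}$ exactly when an $(n+1)$-cell of
$\Xi^\top$ joins them.

\subsubsection{Definitions}

A \emph{homotopy basis} of $\Xi^\top$ is a set $\Gamma$ of spheres of
$\Xi^\top$ such that every sphere bounds a cell of $\Xi^\top(\Gamma)$.
Equivalently, every congruence that contains $\Gamma$ contains all the
spheres. An $n$-category has \emph{finite derivation type} if it has a finite
presentation $\Xi$ such that $\Xi^\top$ has a finite homotopy basis.

\subsubsection{Derivations}

We only need derivations with trivial coefficients. So, a \emph{derivation} of
an $m$-category is a map $d$ from its $m$-cells to $\Zb$ such that
$d(f\star_l g)=d(f)+d(g)$ for every composite. It vanishes on identities and
changes sign under inversion. It is the same as an $m$-functor to $\Zb$, seen
as an $m$-category with one cell in each dimension below $m$. Hence one defines
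a derivation of $\Xi_n^*$ by arbitrary values on the generating $n$-cells, and
a derivation of $\Xi^\top$ by arbitrary values on the rules. In particular,
the number of occurrences of a generating $n$-cell in an $n$-cell of $\Xi_n^*$
is well defined.

\section{The counterexample}

We fix $n\geq 2$. Juxtaposition denotes the composition $\star_{n-1}$.

\subsection{The polygraph with two wires}

\subsubsection{Definition}

The $(n+1)$-polygraph $\Sigma$ has the following generating cells.
\begin{itemize}
\item For $0\leq l<n-2$, two $l$-cells $e_l^-$ and $e_l^+$, which are the
$l$-source and the $l$-target of all the generating cells of higher dimension.
There are none when $n=2$.
\item Three $(n-2)$-cells $p$, $q$, $r$.
\item Four $(n-1)$-cells $x:p\to q$, $y:q\to r$ and $z,z':p\to r$. We put
$w=x\star_{n-2}y$.
\item Four $n$-cells $a:x\dfl x$, $b:y\dfl y$, $u:z\dfl w$ and $v:w\dfl z'$.
\end{itemize}
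For $i,j\geq 0$, we put $[i,j]=a^i\star_{n-2}b^j:w\dfl w$, where $a^0=1_x$ and
$b^0=1_y$. The exchange relation gives
\begin{equation}\label{Exchange}
[i,j]\,[i',j'] \:=\: [i+i',j+j'].
\end{equation}
The two rules of $\Sigma$ are
$$
\alpha \::\: u\,[1,0]\tfl u
\qquad\text{and}\qquad
\beta \::\: [1,0]\,v\tfl v.
$$
We denote by $\Cr$ the $n$-category $\cl{\Sigma}$.

\subsubsection{Lemma}\label{Cells}

\begin{em}
The $n$-cells of $\Sigma_n^*$ are, without repetition, the identities of
$e_l^\pm$, $p$, $q$, $r$, $z$, $z'$ and the cells
$$
a^i,\qquad b^j,\qquad [i,j],\qquad u[i,j],\qquad [i,j]v,\qquad u[i,j]v
\qquad\quad (i,j\geq 0).
$$
For $l\leq n-2$, the only $l$-composites in which neither factor is an
$l$-unit are the $a^i\star_{n-2}b^j$.
\end{em}

\begin{proof}
Consider an $l$-composable pair of listed cells, neither of which is an
$l$-unit. The case $l<n-2$ is impossible, since both cells would go from
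$e_l^-$ to $e_l^+$. If $l=n-2$, they must meet at $q$, so the pair is
$(a^i,b^j)$. If $l=n-1$, they meet at $x$, $y$ or $w$, and their composite is
listed, by~\eqref{Exchange} in the last case.

So the list is closed under composition. It contains the generating $n$-cells
and the identities of the other generating cells, hence it is complete. Its
members are distinguished by their source, their target and their numbers of
occurrences of $a$ and $b$.
\end{proof}

\subsubsection{Proposition}\label{Convergent}

\begin{em}
The polygraph $\Sigma$ is convergent. Its normal forms are the cells that
contain neither $u$ nor $v$, and the cells $u[0,j]$, $[0,j]v$ and $u[0,j]v$.
\end{em}

\begin{proof}
A step can only apply to a cell that contains $u$ or $v$, that is, to
$u[i,j]$, $[i,j]v$ or $u[i,j]v$. It removes one $a$ and preserves the source,
the target and the number of occurrences of $b$. So it replaces $i$ by $i-1$
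and changes nothing else. By~\eqref{Exchange}, such a step exists whenever
$i\geq 1$. Hence every maximal sequence of steps from such a cell is finite
and ends at the cell obtained by setting $i=0$.
\end{proof}

\subsubsection{Inner and closed cells}

An $n$-cell of $\Cr$ \emph{starts at $z$} if its source is $z$, and it
\emph{ends at $z'$} if its target is $z'$. It is \emph{closed} if it does both
and \emph{inner} if it does neither.

By Proposition~\ref{Convergent}, the closed cells are the pairwise distinct
cells
$$
c_k \:=\: u[0,k]v \qquad (k\geq 0).
$$
A representative in $\Sigma_n^*$ of an inner cell $f$ contains neither $u$ nor
$v$. It is thus a normal form, hence unique. We denote by $\nu(f)$ its number
of occurrences of $a$.

\subsubsection{Lemma}\label{Factors}

\begin{em}
Let $h=f\star_l g$ be a composite of $n$-cells of $\Cr$.
\begin{enumerate}
\item[(i)] If a factor starts at $z$, so does $h$. If a factor ends at $z'$,
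so does $h$.
\item[(ii)] If a factor is $c_k$, then $h=c_k$.
\item[(iii)] If $h$ is inner, so are $f$ and $g$, and $\nu(h)=\nu(f)+\nu(g)$.
\end{enumerate}
\end{em}

\begin{proof}
In (i) and (ii), the given factor goes from $p$ to $r$. If $l\leq n-2$, the
other factor is an $l$-unit by Lemma~\ref{Cells}, so $h$ is the given factor.
If $l=n-1$, both claims hold because $1_z$ is the only $n$-cell with target
$z$, and $1_{z'}$ is the only one with source $z'$. In (iii), the factors are
inner by (i), and the composite of their representatives represents $h$.
\end{proof}

\subsection{Homotopy bases of an arbitrary presentation}\label{Bases}

\subsubsection{Notation}

Let $\Xi$ be any presentation of $\Cr$. We identify $\cl{\Xi}$ with $\Cr$, so
that $\Xi_n^*$ and $\Cr$ have the same cells below dimension $n$. An $n$-cell
$f$ of $\Xi_n^*$ \emph{lies over} its image $\cl{f}$ in $\Cr$. An $(n+1)$-cell
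$A$ of $\Xi^\top$, or a sphere $(A,B)$ of $\Xi^\top$, \emph{lies over} the
common image of $s(A)$ and $t(A)$. We say that any of these starts at $z$,
ends at $z'$, is inner or is closed when the cell it lies over has that
property.

Assertions (i) and (ii) of Lemma~\ref{Factors} carry over to composites
$A\star_l A'$ in $\Xi^\top$, with ``lies over $c_k$'' in place of ``is
$c_k$''. For $l<n$, this follows by taking images in $\Cr$. For $l=n$, the
composite lies over the same cell as both of its factors.

\subsubsection{Lemma}\label{Count}

\begin{em}
There is a derivation $d$ of $\Xi^\top$ with the following properties.
\begin{enumerate}
\item[(a)] Every sphere $(A,B)$ that is not closed satisfies $d(A)=d(B)$.
\item[(b)] Over each $c_k$, there is a sphere $(A_k,B_k)$ with $d(A_k)=1$ and
$d(B_k)=0$.
\end{enumerate}
\end{em}

\begin{proof}
Let $|\cdot|$ be the derivation of $\Xi_n^*$ that sends a generating $n$-cell
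$\xi$ to $\nu(\cl{\xi})$ if $\xi$ is inner, and to $0$ otherwise. By
Lemma~\ref{Factors}(iii) and induction on composites, we have
$|f|=\nu(\cl{f})$ for every inner $n$-cell $f$. Hence
$$
\delta(A) \:=\: |s(A)|-|t(A)|
$$
defines a derivation of $\Xi^\top$ that vanishes on inner cells. We define $d$
on the rules $\rho$ of $\Xi$ by
$$
d(\rho) \:=\:
\begin{cases}
\delta(\rho) & \text{if $\rho$ starts at $z$,}\\
0 & \text{otherwise.}
\end{cases}
$$

Write an $(n+1)$-cell $A$ as a composite of rules, inverses of rules and
identities, and apply Lemma~\ref{Factors}(i). If $A$ does not start at $z$,
none of these rules does. If $A$ does not end at $z'$, each of these rules
starts at $z$ or is inner, and in both cases $d$ and $\delta$ agree on it.
Therefore
\begin{equation}\label{Values}
d(A) \:=\:
\begin{cases}
0 & \text{if $A$ does not start at $z$,}\\
\delta(A) & \text{if $A$ does not end at $z'$.}
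\end{cases}
\end{equation}
Since $\delta(A)$ only depends on $s(A)$ and $t(A)$, this proves (a).

For (b), choose $n$-cells of $\Xi_n^*$ over $a$, $b$, $u$, $v$ and give them
the same names. They have the same sources and targets as before, so the cells
$[i,j]$ are defined in $\Xi_n^*$ and satisfy~\eqref{Exchange}. Since $\Xi$
presents $\Cr$, there are cells $U:u[1,0]\tfl u$ and $V:[1,0]v\tfl v$ in
$\Xi^\top$. By~\eqref{Exchange}, the cells
$$
A_k \:=\: U\,[0,k]\,v \qquad\text{and}\qquad B_k \:=\: u\,[0,k]\,V
$$
both go from $u[1,k]v$ to $u[0,k]v$. They form a sphere over $c_k$. The cell
$U$ does not end at $z'$ and the cell $V$ does not start at $z$,
so~\eqref{Values} gives
\[
d(A_k)=d(U)=\delta(U)=|a|=1
\qquad\text{and}\qquad
d(B_k)=d(V)=0. \qedhere
\]
\end{proof}

\subsubsection{Proposition}\label{Infinite}

\begin{em}
For every $k\geq 0$, every homotopy basis of $\Xi^\top$ contains a sphere that
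lies over $c_k$.
\end{em}

\begin{proof}
Let $R$ be the set of spheres $(A,B)$ that satisfy $d(A)=d(B)$ or lie over
some $c_j$ with $j\neq k$. It is an equivalence relation, since parallel cells
lie over the same cell of $\Cr$.

It is also a congruence. Indeed, let $(A,B)$ and $(A',B')$ be $l$-composable
spheres in $R$. If one of them lies over some $c_j$ with $j\neq k$, then so
does $(A\star_l A',B\star_l B')$, by Lemma~\ref{Factors}(ii). Otherwise, we
have $d(A)=d(B)$ and $d(A')=d(B')$, hence $d(A\star_l A')=d(B\star_l B')$.

By Lemma~\ref{Count}(b), the congruence $R$ does not contain $(A_k,B_k)$, so
it contains no homotopy basis. By Lemma~\ref{Count}(a), every sphere outside
$R$ lies over $c_k$.
\end{proof}

\subsubsection{Theorem (Guiraud and Malbos~\cite{GM})}\label{Main}

\begin{em}
Let $n\geq 2$. Some $n$-category is presented by a finite convergent
$(n+1)$-polygraph and does not have finite derivation type.
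\end{em}

\begin{proof}
The $n$-category $\Cr$ is presented by the finite polygraph $\Sigma$, which is
convergent by Proposition~\ref{Convergent}. The cells $c_k$ are pairwise
distinct. So, by Proposition~\ref{Infinite}, for every presentation $\Xi$ of
$\Cr$, all the homotopy bases of $\Xi^\top$ are infinite.
\end{proof}

\subsubsection{Remark}

When $\Xi$ is $\Sigma$, the derivation $d$ counts the occurrences of $\alpha$,
and one can take $U=\alpha$ and $V=\beta$. For $n=2$, the pairs $(A_k,B_k)$
are then instances of one right-indexed critical branching, in the sense
of~\cite[5.1.1]{GM}, indexed by the normal forms $b^k$. The obstruction is
thus of the kind that Guiraud and Malbos identified.

\end{document}
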